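\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,latexsym,thmtools,amsthm}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\declaretheorem[sibling=theorem,name=Remark,qed={$\clubsuit$}]{remark}

\usepackage[colorlinks]{hyperref}

\newcommand{\str}{\operatorname{str}}
\newcommand{\bstr}{\underline{\operatorname{str}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\pD}{{}^p\!D}
\newcommand{\pH}{{}^p\!H}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}

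\title{The gap between strength and border strength is polynomial in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{15A21, 13A02, 14M12, 14F20}
\keywords{strength; border strength; additive decompositions; determinantal varieties; perverse sheaves}

\begin{document}
\begin{abstract}
The border strength of a form is the least $r$ such that the form is a limit of sums of $r$ reducible forms. Over any algebraically closed field and in every degree $d\geq 24k^3$, we construct an explicit form of border strength $\leq 3$ whose strength is exactly $k$. Together with a known linear upper bound, this shows that the largest ratio of strength to border strength in degree $d$ is $d^{\Theta(1)}$ when the characteristic does not divide $d$. The lower bound rests on a theorem about determinantal varieties, which we prove using perverse sheaves.
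\end{abstract}

\maketitle

\section{Introduction}

The \textit{strength} of a polynomial measures how far it is from being reducible. It governs the counting of integer points on varieties in the work of Schmidt \cite{S85}, and it is the main tool in the proof of Stillman's conjecture by Ananyan and Hochster \cite{AH}. Throughout, $\Bbbk$ is an algebraically closed field of any characteristic, and a form is a homogeneous polynomial over $\Bbbk$ in finitely many variables of degree $1$.

\begin{definition}
Let $f$ be a form of degree $d\geq2$. Its \textbf{strength} $\str(f)$ is the least $r$ for which
\[
f=g_1h_1+\ldots+g_rh_r
\]
with $g_i,h_i$ forms of positive degree. Its \textbf{border strength} $\bstr(f)$ is the least $r$ for which $f$ lies in the Zariski closure of the set of forms of degree $d$ and strength $\leq r$.
\end{definition}

Ballico, Bik, Oneto and Ventura \cite{BBOV} discovered that these two numbers can differ: some quartics of strength $4$ are limits of quartics of strength $\leq3$. Baily and Danelon \cite{BD} recently found quartics of strength $3$ that are limits of quartics of strength $\leq2$, and deduced that strength $\leq r$ fails to be a closed condition for every $r\geq2$. These examples exhibit a jump of one. They are obtained through inverse limits of polynomial rings, which give no bound on the number of variables.

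In the opposite direction, strength is bounded in terms of border strength and the degree; see \cite{BDLZ} for results over general fields. Let $c(f)$ be the codimension of the common zero locus of the partial derivatives of $f$. This locus contains the common zeros of the $g_i$ and $h_i$, and its dimension is upper semicontinuous in $f$, so $c(f)\leq 2\,\bstr(f)$. Kazhdan, Lampert and Polishchuk \cite[Theorem 1.4]{KLP} proved that $\str(f)\leq(d-1)\,c(f)$ when $\operatorname{char}(\Bbbk)\nmid d$. Under this assumption, therefore,
\begin{equation}\label{eq:upper}
\str(f)\leq 2(d-1)\,\bstr(f).
\end{equation}
What separates the known examples from \eqref{eq:upper} is the role of the degree.

\begin{question}\label{quest}
How large can the ratio $\str(f)/\bstr(f)$ be for a form $f$ of degree $d$? Can the factor $2(d-1)$ in \eqref{eq:upper} be replaced by a constant, or at least by a function that grows more slowly than every power of $d$?
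\end{question}

The difficulty lies in bounding strength from below, a challenge singled out at the end of \cite{BBOV}. The bound coming from $c(f)$ is semicontinuous, so it only sees border strength. Chen and Zhao \cite{CZ} proved that the determinant of prime size $p$ has strength $p$, although $c(\det_p)=4$. But their obstruction is the class of a cycle, and cycles specialize, so it too survives passage to a limit. We give a method that does not, and use it to show that the dependence on the degree is polynomial.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $d\geq 24k^3$. There is an explicit form $f$ of degree $d$, with integer coefficients and in $O(k^2d)$ variables, such that over every algebraically closed field
\[
\str(f)=k\qquad\text{and}\qquad \bstr(f)\leq 3.
\]
\end{theorem}

\begin{corollary}\label{cor:growth}
The largest strength of a form of degree $d$ and border strength $\leq3$ is at least $\lfloor (d/24)^{1/3}\rfloor$. If $\operatorname{char}(\Bbbk)\nmid d$, then it is at most $6(d-1)$, and the largest ratio $\str(f)/\bstr(f)$ in degree $d$ lies between $\frac13\lfloor (d/24)^{1/3}\rfloor$ and $2(d-1)$.
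\end{corollary}

This is immediate from Theorem~\ref{thm:main} and \eqref{eq:upper}. The same forms show that, from $3$ onwards, the two invariants can be prescribed independently in polynomial degree.

\begin{corollary}\label{cor:pairs}
For all integers $3\leq r\leq k$ and $d\geq24k^3$, there is a form of degree $d$ with border strength exactly $r$ and strength exactly $k$.
\end{corollary}

Our lower bound comes from the following statement, proved in Section~\ref{sec:matrices}. The $n\times(n+1)$ matrices of rank $<n$ form a variety of codimension only $2$. Bruns and Schw\"anzl \cite{BS} showed by \'etale cohomology that $n+1$ equations are nevertheless needed to define it. We show that many equations are needed even to cut out a subvariety of it through the origin, whatever their degrees.

\begin{theorem}\label{thm:fullrank}
Let $V$ be the zero locus of $s$ polynomials in the space of $n\times(n+1)$ matrices, and assume that $0\in V$. If $n>\binom{s}{2}$, then every Zariski-open neighbourhood of $0$ contains a matrix of rank $n$ that lies in $V$.
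\end{theorem}

The form $f$ is constructed in Section~\ref{sec:limit} and its strength is computed in Section~\ref{sec:strength}. We do not determine the exponent in Question~\ref{quest}, and our construction needs three products.

\begin{question}\label{quest1}
What is the exponent, between $1/3$ and $1$, of the growth in Corollary~\ref{cor:growth}? Does polynomial growth already occur for forms of border strength $2$?
\end{question}

\begin{question}\label{quest2}
Does Theorem~\ref{thm:fullrank} hold as soon as $n$ exceeds a constant multiple of $s$? A positive answer would raise our exponent from $1/3$ to $1/2$.
\end{question}

\section{Matrices of full rank}\label{sec:matrices}

For $n\geq1$, let $\Mat_n$ be the affine space of $n\times(n+1)$ matrices, of dimension $N=n(n+1)$. Let $U\subset\Mat_n$ be the open set of matrices of rank $n$ and let $Y$ be its complement. For a variety $X$ over $\Mat_n$, we write $X^{\leq a}$ for the preimage of the matrices of rank $\leq a$. For $0\leq a\leq n$, the variety $\Mat_n^{\leq a}$ is irreducible and normal \cite{BV}, of dimension
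\[
\delta_a=a(2n+1-a).
\]
Near a matrix of rank $a<n$, some $a\times a$ block $A_{11}$ is invertible. The \textbf{Schur complement}
\[
\kappa(A)=A_{22}-A_{21}A_{11}^{-1}A_{12}
\]
is then a smooth morphism from this neighbourhood to $\Mat_{n-a}$, and $\rk A=a+\rk\kappa(A)$.

The idea of the proof of Theorem~\ref{thm:fullrank} is as follows. Suppose that $V\subset Y$. The top cohomology class of $U$ is concentrated at the origin, and $s$ equations can only make it disappear by interacting with matrices of rank less than $s$. So $V$ cannot contain all such matrices. Hence we may move to a point of $V$ of rank $s-1$, where at least one equation is used up in cutting the stratum of matrices of that rank. Passing to the Schur complement, we have lost $s-1$ rows and one equation, and we repeat. Moving to a point of prescribed rank by a dimension count is also a step in \cite{CZ}.

Fix a prime $\ell\neq\operatorname{char}(\Bbbk)$. We work in the bounded derived category of constructible $\Ql$-sheaves with the middle perverse $t$-structure. We need the following facts from \cite[\S\S1.4, 4.1, 4.2]{BBD}.
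\begin{enumerate}
\item[(P1)] Pullback along a smooth morphism of relative dimension $c$ sends $\pD^{\geq m}$ to $\pD^{\geq m+c}$. Pullback along an \'etale morphism is $t$-exact.
\item[(P2)] Restriction to the zero locus of one regular function sends $\pD^{\geq m}$ to $\pD^{\geq m-1}$.
\item[(P3)] Pushforward along a finite morphism is $t$-exact, and $i^!$ is left $t$-exact for a closed immersion $i$.
\end{enumerate}
Let $\calK$ be the extension by zero of the constant sheaf $\Ql$ from $U$ to $\Mat_n$, and put $m=N-n$.

\begin{lemma}\label{lm:K}
We have $\calK\in\pD^{\geq m}$ and $\pH^m(\calK)\neq0$. For $a\geq0$, the perverse sheaf $\pH^{m+a}(\calK)$ is supported on $\Mat_n^{\leq a}$.
\end{lemma}
\begin{proof}
Near a matrix of rank $b<n$, the set $Y$ is the zero locus of the $n-b+1$ maximal minors of the Schur complement. By (P1) and (P2), the constant sheaf on $Y$ lies in $\pD^{\geq m+b-1}$ there. The triangle
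\[
(\Ql)_Y[-1]\to\calK\to(\Ql)_{\Mat_n}
\]
shows that $\calK\in\pD^{\geq m+b}$ near this matrix. The same holds for $b=n$, as $U$ is smooth. This proves all claims except the nonvanishing.

Let $i$ be the inclusion of the origin. Since $\calK$ is equivariant for scaling, the contraction principle \cite{Sp,Br} gives $i^!\calK\cong R\Gamma_c(\Mat_n,\calK)=R\Gamma_c(U,\Ql)$. Deleting the last row makes $\mathrm{SL}_{n+1}$ a bundle of affine spaces over $U$. The cohomology of $\mathrm{SL}_{n+1}$ is an exterior algebra on generators of degrees $3,5,\ldots,2n+1$, so it is nonzero in degree $n^2+2n=N+n$. By Poincar\'e duality on $U$, we get $H^m(i^!\calK)=H^{N-n}_c(U,\Ql)\neq0$. So $\calK\notin\pD^{\geq m+1}$ by (P3).
\end{proof}

\begin{lemma}\label{lm:gap}
Let $T\to\Mat_n$ be \'etale with $0$ in its image, and let $Z\to T$ be smooth of relative dimension $c$. Let $X\subset Z$ be the zero locus of $c+\sigma$ regular functions, and put $a=\max(\sigma-1,0)$. Assume that $\pi\colon X\to T$ is finite, that the image of $X$ in $\Mat_n$ lies in $Y$, and that $T^{\leq a}$ is irreducible. Then $\pi(X)$ does not contain $T^{\leq a}$.
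\end{lemma}
\begin{proof}
Put $\calE=\pi_*\Ql$, so that $\calF\otimes\calE\cong\pi_*\pi^*\calF$ for every complex $\calF$ on $T$. By (P1)--(P3),
\begin{equation}\label{eq:amplitude}
\calF\in\pD^{\geq e}\quad\Longrightarrow\quad\calF\otimes\calE\in\pD^{\geq e-\sigma}.
\end{equation}
Denote the pullback of $\calK$ to $T$ again by $\calK$. As $X$ lies over $Y$, we have $\calK\otimes\calE=0$. Consider the truncation triangle $\calL\to\calK\to\calL'$ with $\calL\in\pD^{\leq m+a}$ and $\calL'\in\pD^{\geq m+a+1}$. Since $a+1\geq\sigma$, it follows from \eqref{eq:amplitude} that $\calL'\otimes\calE\in\pD^{\geq m}$. Hence
\begin{equation}\label{eq:L}
\calL\otimes\calE\cong(\calL'\otimes\calE)[-1]\in\pD^{\geq m+1}.
\end{equation}
By Lemma~\ref{lm:K}, the complex $\calL$ is supported on $\Gamma=T^{\leq a}$. Moreover $\pH^m(\calL)=\pH^m(\calK)$ is nonzero, because on $\Mat_n$ it is a nonzero sheaf supported at the origin.

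Suppose that $\Gamma\subset\pi(X)$. Then some irreducible closed subvariety $X'\subset X$ is finite and surjective over the normal variety $\Gamma$. Let $\nu\colon X''\to\Gamma$ be the normalization of $\Gamma$ in a finite normal extension of $\Bbbk(\Gamma)$ containing $\Bbbk(X')$, and let $G$ be the automorphism group of this extension. The morphism $X''/G\to\Gamma$ is a universal homeomorphism. So $(\nu_*\Ql)^G=(\Ql)_\Gamma$, and averaging over $G$ gives a left inverse to $(\Ql)_\Gamma\to\nu_*\Ql$. Since $\nu$ factors through $X'$, this map factors through $\calE|_\Gamma$. Thus $(\Ql)_\Gamma$ is a direct summand of $\calE|_\Gamma$, and so $\calL$ is a direct summand of $\calL\otimes\calE$. This contradicts \eqref{eq:L}.
\end{proof}

For the induction, we keep track of the equations that have already been used.

\begin{proposition}\label{prop:relative}
Let $\rho\colon Z\to\Mat_n$ be a smooth morphism, let $X\subset Z$ be the zero locus of $s$ regular functions, and let $x\in X\cap\rho^{-1}(0)$. Put
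\[
c=\dim_x\rho^{-1}(0)-\dim_x\bigl(X\cap\rho^{-1}(0)\bigr)\qquad\text{and}\qquad\sigma=s-c\geq0.
\]
If $n>\binom{\sigma}{2}$, then $\rho(X)$ meets $U$.
\end{proposition}
\begin{proof}
We use induction on $\sigma$. Assume by contradiction that $\rho(X)\subset Y$, and put $a=\max(\sigma-1,0)$.

We first reduce to the setting of Lemma~\ref{lm:gap}. Embed an affine neighbourhood of $x$ in $Z$ into an affine space, and cut it with $\dim_x(X\cap\rho^{-1}(0))$ general hyperplanes through $x$. After shrinking, we may assume that $\rho$ is smooth of relative dimension $c$ and that $x$ is isolated in $X\cap\rho^{-1}(0)$. By \cite[18.12.1]{EGA}, after base change to an \'etale neighbourhood $T$ of $0$ and passage to an open neighbourhood of a point over $x$, we may assume that $\pi\colon X\to T$ is finite. Since $T^{\leq a}$ is normal, we can shrink $T$ around $\pi(x)$ so that $T^{\leq a}$ is irreducible. Lemma~\ref{lm:gap} now gives
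\begin{equation}\label{eq:drop}
\dim X^{\leq a}\leq\delta_a-1.
\end{equation}
If $\sigma\leq1$, then $a=0$ and \eqref{eq:drop} contradicts $x\in X^{\leq0}$. So $\sigma\geq2$ and $1\leq a=\sigma-1<n$.

The variety $Z^{\leq a}$ has pure dimension $\delta_a+c$, and $X^{\leq a}$ is nonempty. So $\dim X^{\leq a}\geq\delta_a-\sigma$. On the other hand $\dim X^{\leq a-1}\leq\delta_{a-1}$, as $\pi$ is finite. Using $n\geq\binom{\sigma}{2}+1$, we find
\[
(\delta_a-\sigma)-\delta_{a-1}=2n+4-3\sigma\geq\sigma^2-4\sigma+6>0.
\]
Hence there is a point $x'\in X$ such that $\rho(x')$ has rank exactly $a$. Near $x'$, the composition $\rho'=\kappa\circ\rho$ with the Schur complement is a smooth morphism to $\Mat_{n-a}$, and its fibre over $0$ is $Z^{\leq a}$. By \eqref{eq:drop}, the invariants of $(\rho',X,x')$ satisfy $c'\geq c+1$ and $\sigma'\leq\sigma-1$. Finally,
\[
n-a>\binom{\sigma}{2}-(\sigma-1)=\binom{\sigma-1}{2}\geq\binom{\sigma'}{2}.
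\]
By induction, $\rho'$ has full rank at some point of $X$. Then so does $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fullrank}]
Apply Proposition~\ref{prop:relative} to the inclusion $\rho$ of the given neighbourhood. Here $c=0$ and $\sigma=s$.
\end{proof}

\section{The example as a limit}\label{sec:limit}

We place $k$ determinantal varieties inside a single variety defined by two equations $G_1=G_2=0$. We then give the components different weights in a parameter $t$, so that $k$ products become the limit of a single product modulo $G_1$ and $G_2$. The ingredients are classical: the minors below are those of linkage in codimension two \cite{PS}, and the weights are modelled on the twists used for limit linear series \cite{EH}.

Fix $k\geq2$ and put
\[
n=\binom{4k-2}{2}+1=8k^2-10k+4,\qquad d_0=(3k-2)n+3\leq24k^3.
\]
Let $d=d_0+\epsilon$ with $\epsilon\geq0$. Let $R$ be the polynomial ring in the following variables:
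\begin{itemize}
\item the entries of $k$ matrices $A_1,\ldots,A_k$ of size $n\times(n+1)$;
\item $b_{a,e}$ for $a\in\{1,2\}$ and $0\leq e\leq kn$;
\item $y_e$ for $0\leq e\leq 2k-2$.
\end{itemize}
With an auxiliary variable $z$ of degree $0$, define
\[
\Delta_i(z)=\det\begin{pmatrix}A_i\\ 1\ \ z\ \ \cdots\ \ z^n\end{pmatrix},\qquad y(z)=\sum_e y_ez^e.
\]
The coefficients of $\Delta_i$ are the maximal minors of $A_i$ up to sign. So $\Delta_i$ is a nonzero polynomial in $z$ exactly at the points where $A_i$ has full rank. For $a\in\{1,2\}$, let $\beta_a$ be the $R$-linear map on polynomials of degree $\leq kn$ in $z$ that sends $z^e$ to $b_{a,e}$, and put
\[
G_a=\beta_a(\Delta_1\cdots\Delta_k).
\]
This is a form of degree $kn+1$. For each $j$, consider the matrices
\[
B_j=\Bigl(\beta_a\bigl(z^e\textstyle\prod_{i\neq j}\Delta_i\bigr)\Bigr)_{a\in\{1,2\},\ 0\leq e\leq n}\qquad\text{and}\qquad C_j=\begin{pmatrix}A_j\\ B_j\end{pmatrix}.
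\]
The matrix $C_j$ has size $(n+2)\times(n+1)$. For $1\leq l\leq n$, let $m_{j,l}$ be its maximal minor omitting row $l$, a form of degree $(2k-1)n+1$.

\begin{lemma}\label{lm:minors}
The maximal minors of $C_j$ are $m_{j,1},\ldots,m_{j,n},G_1,G_2$. Every coefficient of $m_{j,l}\,\Delta_j(z)$ lies in the ideal $(G_1,G_2)$.
\end{lemma}
\begin{proof}
Append row $a$ of $B_j$ to $A_j$ and expand the determinant along it. The result is $\beta_a(\Delta_j\prod_{i\neq j}\Delta_i)=G_a$, which proves the first claim.

For rows $\xi,\eta$, write $[\xi,\eta]$ for the determinant of the matrix obtained from $A_j$ by deleting row $l$ and appending $\xi$ and $\eta$. Let $\alpha$ be the deleted row, let $\gamma_1,\gamma_2$ be the rows of $B_j$, and let $\zeta=(1,z,\ldots,z^n)$. The three-term Pl\"ucker relation reads
\[
[\alpha,\zeta][\gamma_1,\gamma_2]=[\alpha,\gamma_1][\zeta,\gamma_2]-[\alpha,\gamma_2][\zeta,\gamma_1].
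\]
Here $[\alpha,\zeta]=\pm\Delta_j(z)$, $[\gamma_1,\gamma_2]=m_{j,l}$ and $[\alpha,\gamma_a]=\pm G_a$.
\end{proof}

Define forms $\mu_{j,e}\in R$, all of degree $(k-1)n+\epsilon$, by
\begin{equation}\label{eq:mu}
\sum_e\mu_{j,e}z^e=y(z)^{(j-1)n+\epsilon}\prod_{i>j}\Delta_i(z).
\end{equation}
The power of $y(z)$ only serves to equalize the degrees. Introduce one new variable $u_{j,e}$ for each coefficient $\mu_{j,e}$ and one new variable $v_{j,l}$ for each minor $m_{j,l}$. Our example is
\begin{equation}\label{eq:f}
f=P_1Q_1+\ldots+P_kQ_k,\qquad\text{where}\quad P_j=\sum_{l}v_{j,l}\,m_{j,l}\quad\text{and}\quad Q_j=\sum_e u_{j,e}\,\mu_{j,e}.
\end{equation}
Every $P_j$ has degree $(2k-1)n+2$ and every $Q_j$ has degree $(k-1)n+\epsilon+1$. So $f$ is a form of degree $d$ with integer coefficients. There are $O(k^5)$ variables other than the $u_{j,e}$, and $O(k^2d)$ variables $u_{j,e}$.

\begin{proposition}\label{prop:border}
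The form $f$ has border strength $\leq3$.
\end{proposition}
\begin{proof}
Let $i<j$. For the index $i$, the polynomial \eqref{eq:mu} is divisible by $\Delta_j$. So Lemma~\ref{lm:minors} gives
\[
P_jQ_i=G_1H_{ij}+G_2H'_{ij}
\]
for forms $H_{ij},H'_{ij}$ of degree $d-kn-1>0$. For $t\in\Bbbk\setminus\{0\}$, the form
\begin{equation}\label{eq:family}
f(t)=\Bigl(\sum_jt^{-j}P_j\Bigr)\Bigl(\sum_it^{i}Q_i\Bigr)-G_1\sum_{i<j}t^{i-j}H_{ij}-G_2\sum_{i<j}t^{i-j}H'_{ij}
\end{equation}
has strength $\leq3$. The negative powers of $t$ cancel, and $f(t)=f+\sum_{i>j}t^{i-j}P_jQ_i$ tends to $f$ as $t\to0$.
\end{proof}

\section{The strength of the example}\label{sec:strength}

We now show that the decomposition \eqref{eq:f} cannot be shortened. A decomposition of length $r$ presents $f$ as the pullback of a quadric in $2r$ variables. We will find a point where the derivatives of this presentation with respect to the $u_{j,e}$ span an isotropic subspace of dimension $k$. The point is reached by giving the matrices $A_k,A_{k-1},\ldots$ full rank one at a time, and each move produces one more independent derivative.

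Let $\mathbb{A}$ be the affine space with coordinate ring $R$.

\begin{lemma}\label{lm:move}
Let $X\subset\mathbb{A}$ be the zero locus of at most $4k-2$ polynomials, let $w\in X$, and let $O$ be an open neighbourhood of $w$.
\begin{enumerate}
\item[(a)] If $A_i(w)=0$, then $X\cap O$ contains a point at which $A_i$ has full rank and all other variables have the same values as at $w$.
\item[(b)] If $b(w)=0$, $A_j(w)=0$ and $A_i(w)$ has full rank for all $i\neq j$, then $X\cap O$ contains a point at which $C_j$ has rank $n+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Theorem~\ref{thm:fullrank} on the affine subspace through $w$ along which only $A_i$ varies.

For (b), fix the values of $y$ and of the $A_i$ with $i\neq j$. Then $\Pi=\prod_{i\neq j}\Delta_i$ is a nonzero element of $\Bbbk[z]$, so $\Pi,z\Pi,\ldots,z^n\Pi$ are linearly independent. Hence the linear map $b\mapsto B_j$ is onto the space of $2\times(n+1)$ matrices. Let $b$ range over a linear subspace on which this map is bijective, and let $A_j$ vary freely. The transpose of $C_j$ identifies the resulting affine subspace with $\Mat_{n+1}$ and sends $w$ to $0$. Now apply Theorem~\ref{thm:fullrank} again.
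\end{proof}

\begin{theorem}\label{thm:strength}
The form $f$ in \eqref{eq:f} has strength $k$.
\end{theorem}
\begin{proof}
Clearly $\str(f)\leq k$. Assume by contradiction that $f=g_1h_1+\ldots+g_rh_r$ with $r\leq k-1$. Let $q$ be the quadratic form $x_1x_1'+\ldots+x_rx_r'$ on $\Bbbk^{2r}$. Its polar form $\langle\xi,\eta\rangle=q(\xi+\eta)-q(\xi)-q(\eta)$ is nondegenerate in every characteristic. We have $f=q(\varphi)$ for $\varphi=(g_1,h_1,\ldots,g_r,h_r)$. Expand $\varphi$ in the variables $u$ and $v$:
\[
\varphi=\varphi_0+\sum_{j,e}u_{j,e}\,\xi_{j,e}+\sum_{j,l}v_{j,l}\,\eta_{j,l}+(\text{terms of degree}\geq2\text{ in }u,v),
\]
with $\varphi_0,\xi_{j,e},\eta_{j,l}\in R^{2r}$. Let $W\subset\mathbb{A}$ be the zero locus of the $2r$ entries of $\varphi_0$. At a point of $W$, the part of $q(\varphi)$ of degree $2$ in $u,v$ is obtained by applying $q$ to the linear part of $\varphi$. Comparing it with \eqref{eq:f}, we see that on $W$
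\begin{equation}\label{eq:gram}
\langle\xi_{j,e},\xi_{i,e'}\rangle=0\qquad\text{and}\qquad
\langle\eta_{j,l},\xi_{i,e}\rangle=\begin{cases}m_{j,l}\,\mu_{j,e}&\text{if }i=j,\\ 0&\text{if }i\neq j,\end{cases}
\end{equation}
for all values of the indices.

For $j=k,k-1,\ldots,1$, we construct a point $w_j\in W$ and an index $e_j$ such that:
\begin{enumerate}
\item[(i)] at $w_j$, we have $b=0$, $y\neq0$ and $A_1=\ldots=A_j=0$, while $A_{j+1},\ldots,A_k$ have full rank;
\item[(ii)] the vectors $\xi_{j,e_j}(w_j),\ldots,\xi_{k,e_k}(w_j)$ are linearly independent.
\end{enumerate}

\textit{Step 1: choice of $w_j$.} The entries of $\varphi_0$ are homogeneous of positive degree, and there are $2k-1>2r$ variables $y_e$. So $W$ contains a point $w_k$ with $y\neq0$ at which all other variables vanish. For $j<k$, the vectors $\xi_{j+1,e_{j+1}},\ldots,\xi_{k,e_k}$ are independent on an open neighbourhood of $w_{j+1}$. By Lemma~\ref{lm:move}(a), applied to $W$ and $A_{j+1}$, this neighbourhood contains a point $w_j\in W$ satisfying (i).

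\textit{Step 2: choice of $e_j$.} By (i), the polynomial \eqref{eq:mu} is nonzero at $w_j$. Choose $e_j$ with $\mu_{j,e_j}(w_j)\neq0$, and let $O$ be the open set where $\mu_{j,e_j}\neq0$.

\textit{Step 3: independence.} Suppose that (ii) fails. The vectors indexed by $i>j$ are independent at $w_j$ by Step 1. So there are constants $\lambda_i\in\Bbbk$ such that
\[
\psi=\xi_{j,e_j}-\sum_{i>j}\lambda_i\,\xi_{i,e_i}\in R^{2r}
\]
vanishes at $w_j$. Let $X$ be the zero locus of $G_1$, $G_2$ and the entries of $\varphi_0$ and $\psi$. It is defined by $4r+2\leq4k-2$ polynomials, and it contains $w_j$ because $b(w_j)=0$. By \eqref{eq:gram}, on $X$ we have
\[
m_{j,l}\,\mu_{j,e_j}=\langle\eta_{j,l},\psi\rangle=0\qquad\text{for all }l.
\]
Hence, by Lemma~\ref{lm:minors}, all maximal minors of $C_j$ vanish on $X\cap O$.

Starting from $w_j$, apply Lemma~\ref{lm:move}(a) to $X$ successively for $A_1,\ldots,A_{j-1}$. This yields a point of $X\cap O$ with $b=0$ and $A_j=0$ at which all the other $A_i$ have full rank. By Lemma~\ref{lm:move}(b), the matrix $C_j$ has rank $n+1$ at some point of $X\cap O$. This contradiction proves (ii).

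At $w_1$ we now have $k$ linearly independent vectors in $\Bbbk^{2r}$. By \eqref{eq:gram}, their span is contained in its own orthogonal complement. So $k\leq r$, a contradiction.
\end{proof}

Proposition~\ref{prop:border} and Theorem~\ref{thm:strength} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Let $P_i'$ and $Q_i'$ be products of new variables, no variable being used twice, with the same degrees as $P_i$ and $Q_i$. For $0\leq j\leq k$, put
\[
f_j=\sum_{i\leq j}P_iQ_i+\sum_{i>j}(P_i+P_i')(Q_i+Q_i').
\]
Setting variables to zero increases neither strength nor border strength. Setting the new variables to zero in $f_j$ gives $f$, so $\str(f_j)=k$ for all $j$. Setting the old variables to zero in $f_0$ gives $\sum_iP_i'Q_i'$, whose partial derivatives vanish in codimension $2k$. So $\bstr(f_0)=k$, while $\bstr(f_k)\leq3$.

Finally, setting all $u_{j,e}=0$ in $f_j$ deletes its $j$-th summand, and adding one product to the result gives $f_{j-1}$. So $\bstr(f_{j-1})\leq\bstr(f_j)+1$. Therefore every integer from $3$ to $k$ is the border strength of some $f_j$.
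\end{proof}

\begin{remark}
Suppose that a form $F$ is approximated to order $j$ by sums of $r$ products, that is,
\[
g_1(t)h_1(t)+\ldots+g_r(t)h_r(t)=t^jF+O(t^{j+1}),
\]
where the $g_i(t),h_i(t)$ are power series whose coefficients are forms of positive degree. Taking the coefficient of $t^j$ gives $\str(F)\leq r(j+1)$. After multiplication by $t^{k-1}$, the family \eqref{eq:family} is such an approximation of $f$ with $r=3$ and $j=k-1$. So this simple bound is attained up to a factor $3$. In particular, the uniform bound on the order of approximation provided by \cite{BDES} must grow at least like $d^{1/3}$, already for three products.
\end{remark}

\begin{remark}
Every lower semicontinuous function that bounds strength from below is at most $3$ at $f$. This applies to the bound from the singular locus, and to any bound certified by the nonvanishing of polynomials in the coefficients, such as ranks of flattenings. Our argument escapes this restriction through Theorem~\ref{thm:fullrank}, which depends on the number of equations defining a variety. Unlike the dimension or the degree, this number can increase in a flat limit.
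\end{remark}

\end{document}
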